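\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\osc}{\operatornamewithlimits{ess\,osc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V_\ell}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Stefan problem in heterogeneous media]{Local continuity of weak solutions to the Stefan problem in arbitrarily heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that bounded weak solutions to
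\[
\pl_t\beta(x,u)-\Delta_pu\ni0,\qquad p\ge2,
\]
are locally continuous when the coercive monotone graph $\beta(x,\cdot)$ has bounded latent heat and depends on $x$ in a merely measurable way. The modulus does not depend on the medium. It is logarithmic for $p>2$ and doubly logarithmic for $p=2$. The method also covers discontinuous Preisach hysteresis and two-phase flow in a rock with measurable porosity and permeability. Continuity may fail if the latent heat only lies in every $L^q$, $q<\infty$.
\end{abstract}
\maketitle

\section{Introduction}
Heat conduction with changes of phase in a composite material is governed by
\begin{equation}\label{model}
\pl_t\beta(x,u)-\dvg\big(|Du|^{p-2}Du\big)\ni0\quad\text{weakly in }E_T:=E\times(0,T),
\end{equation}
where $E\subset\R^N$ is open and $N\ge1$. The enthalpy is $\beta(x,u)=u+H(x,u)$, with its jumps filled in, and all we ask of $H$ is that for some $\nu>0$
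\begin{equation}\label{H}
H\colon E\times\R\to[0,\nu]\quad\text{is measurable in $x$ and non-decreasing in $u$.}
\end{equation}
A typical case is $H=\nu(x)\chi_{[u>u_*(x)]}$, where both the latent heat $\nu(x)$ and the melting temperature $u_*(x)$ change from grain to grain. Space-dependent graphs are the setting of the homogenization theory of the Stefan problem \cite{Dam,Vis07,FSV}.

The {\bf main result} of this paper is that for $p\ge2$ every bounded weak solution to \eqref{model} is continuous, with an explicit modulus that depends on $H$ only through $\nu$.

The existing continuity theory concerns graphs that do not depend on $x$. For one jump and $p=2$ it goes back to \cite{CE,DB82,Sacks,Ziemer}. A logarithmic modulus was found in \cite{BKU} for $p\ge2$ and in \cite{Liao-sing} for $\frac{2N}{N+1}<p<2$; see \cite{GLU} for sharper moduli when $p\ge N$. General coercive graphs were treated in \cite{DBV} when $N=2$ or the operator is the Laplacian, and in \cite{GSV} for certain other linear operators. For measurable coefficients in all dimensions, the closest result we know is due to Gianazza and Liao \cite{GL}. They allow finitely many jumps in the range of $u$ and $p\ge2$, and their modulus is a six-fold iterated logarithm. As far as we know, the case of a measurable melting temperature has been open, even for the Laplacian and one jump at each point.

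The obstacle is that a heterogeneous medium has no intrinsic time scale. At a given level of temperature, the heat capacity may be of order one at some points and arbitrarily large at their neighbors, so no single stretching of the cylinders suits them all. Moreover, there need not be any range of levels that is free of phase transitions. In particular, knowing that $[u\approx\inf u]$ has small measure at one instant says little about later instants, since a small set may store enough latent heat to cool a large one.

Our way around this is to build the cutoff function from the solution. Let $v=u-\inf u$. A lower bound for $\int v\,dx$, averaged over a long time, produces an instant at which $[v\approx0]$ has small measure and controlled \emph{capacity}. We freeze $v$ at that instant and turn it into a cutoff that vanishes on this set. The latent heat then drops out of the energy estimate, and the smallness of $[v\approx0]$ persists at every later time level. If this happens on many nested balls, the time-averaged energy decays so fast that a De Giorgi type lemma applies. Connecting the two alternatives of a continuity proof by carrying an $L^1$ bound along the time direction is a technique of Liao \cite{Liao-sing}, who used an $L^1$ Harnack inequality for the singular $p$-Laplacian. That inequality is not available here, and Lemma~\ref{L:mass} takes its place.

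\subsection{Statement of the results}
We work with the more general equation
\begin{equation}\label{eq}
\pl_t\beta(x,u)-\dvg\mathbf A(x,t,u,Du)\ni0\quad\text{weakly in }E_T,
\end{equation}
where $p\ge2$ and the Carath\'eodory function $\mathbf A$ satisfies, for positive $C_o$ and $C_1$,
\begin{equation}\label{str}
\mathbf A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\mathbf A(x,t,u,\xi)|\le C_1|\xi|^{p-1}.
\end{equation}
The \emph{data} are $\{N,p,C_o,C_1\}$; note that $\nu$ is not among them. The letter $\gm$ denotes positive constants depending only on the data. We write $Q_\rho=B_\rho(x_o)\times(t_o-\rho^p,t_o)$. Solutions are defined in Section~\ref{S:def}.

\begin{theorem}\label{T:main}
Let $u$ be a bounded weak solution to \eqref{eq} under \eqref{H} and \eqref{str}. Then $u$ has a continuous representative in $E_T$. If $Q_R\Subset E_T$ and $0<r<R/3$, then
\[
\osc_{Q_r}u\le
\begin{cases}
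C\big(\ln\frac Rr\big)^{-\sigma}&\text{if }p>2,\\[4pt]
C\big(\ln\ln\frac Rr\big)^{-\sigma}&\text{if }p=2,
\end{cases}
\]
where $\sigma>0$ depends only on the data, and $C$ only on $\nu$ and $\|u\|_{\infty,E_T}$.
\end{theorem}

\begin{remark}
Any monotone graphs $\beta(x,\cdot)$ with slopes at least $c>0$ are covered, as long as the temperature and the enthalpy are bounded: divide the equation by $c$, truncate $H$ and add a constant. An example is $\pl_tw=\Delta(|w|^{m(x)-1}w)$ with a bounded measurable exponent $m(x)\ge1$. For $H$ independent of $x$, the theorem answers the question on general graphs recorded in \cite[\S1.2]{GL}.
\end{remark}

\begin{remark}
The estimate is blind to the microstructure. Hence bounded families of solutions with the same data and the same $\nu$ are precompact in $C_{\loc}(E_T)$. For such families, the convergence of temperatures in the homogenization theorems of \cite{Dam,Vis07,FSV} is locally uniform.
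\end{remark}

\begin{remark}
We do not treat $p<2$, and we do not know whether one logarithm can be removed when $p=2$.
\end{remark}

The enthalpy need not even be a function of the temperature. The next theorem concerns hysteresis; see \cite{Vis94} for the existence theory and \cite{EK,GK} for regular Preisach operators. Here the Preisach measure may have atoms and may depend measurably on $x$.

\begin{theorem}\label{T:hyst}
Theorem~\ref{T:main} holds for bounded solutions to $\pl_t(u+h)=\dvg\mathbf A(x,t,u,Du)$ with Preisach hysteresis of total mass $\nu$.
\end{theorem}

Our third result concerns two immiscible fluids in a porous rock. In terms of the saturation $\theta$ and the global pressure $P$, the system reads (cf.~\cite{CJ})
\begin{equation}\label{flow}
\Phi(x)\pl_t\theta=\dvg\big(\mathbf K\,D\mathcal A(\theta)+\mathbf b-f(\theta)V\big),\qquad V=\mathbf e-\mathbf M\,DP,\qquad\dvg V=0.
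\end{equation}
The porosity $\Phi$ is measurable and lies between two positive constants. The matrices $\mathbf K,\mathbf M$ are bounded, measurable and uniformly elliptic, and the vectors $\mathbf b,\mathbf e$ are bounded and measurable; these four may depend on $(x,t)$ and on $\theta$. On $[0,1]$, the function $f$ is continuous, and $\mathcal A$ is Lipschitz and strictly increasing with $\mathcal A(0)=0$. Nothing is assumed on how $\mathcal A'$ vanishes.

\begin{theorem}\label{T:flow}
Let $0\le\theta\le1$, $\mathcal A(\theta)\in L^2_{\loc}(0,T;W^{1,2}_{\loc}(E))$ and $P\in L^\infty_{\loc}(0,T;W^{1,2}_{\loc}(E))$ satisfy \eqref{flow} in the sense of distributions. Then $\theta$ has a continuous representative in $E_T$.
\end{theorem}

Continuity of the saturation was proved in \cite{ADB} under a restriction on the degeneracy, and in \cite{DBGV} without it. To our knowledge, an arbitrary degeneracy has not been combined before with merely measurable porosity and permeability.

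Finally, the uniform bound in \eqref{H} cannot be replaced by an $L^q$ bound for any $q<\infty$.

\begin{proposition}\label{P:ex}
Let $N\ge3$ and $s>\frac2{N-2}$. On a small ball about the origin there is a function $0<\nu(x)\le C|\ln|x||^s$ such that \eqref{model}, with $p=2$ and $H=\nu(x)\chi_{[u>0]}$, has a bounded, discontinuous weak solution.
\end{proposition}

\subsection{Definition of solution}\label{S:def}
A function $u\in L^\infty(E_T)\cap L^p_{\loc}(0,T;W^{1,p}_{\loc}(E))$ is a bounded weak solution to \eqref{eq} if there is a measurable $h$ with
\begin{equation}\label{sel}
H(x,u-)\le h\le H(x,u+)\quad\text{a.e. in }E_T,
\end{equation}
such that
\begin{equation}\label{weak}
\iint_{E_T}\big[-(u+h)\pl_t\varphi+\mathbf A(x,t,u,Du)\cdot D\varphi\big]\,dx\,dt=0\quad\text{for all }\varphi\in C_o^\infty(E_T).
\end{equation}
No time derivative and no approximation scheme is assumed.

For Theorem~\ref{T:hyst}, we require $\pl_tu\in L^1_{\loc}(E_T)$ instead and replace \eqref{sel} by a superposition of relays,
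\[
h(x,t)=\int_0^\nu y(x,z,t)\,dz,\qquad y\text{ measurable},\quad0\le y\le1,
\]
with measurable thresholds $a(x,z)\le b(x,z)$. For a.e.\ $(x,z)$, the function $y(x,z,\cdot)$ is locally of bounded variation and obeys two rules (cf.~\cite{Vis94}):
\begin{enumerate}
\item[(R1)] $y=0$ a.e.\ where $u<a$, and $y=1$ a.e.\ where $u>b$;
\item[(R2)] the positive part of the measure $\pl_ty$ is carried by $[u\ge b]$, and its negative part by $[u\le a]$.
\end{enumerate}
The second rule makes sense because $u(x,\cdot)$ is continuous for a.e.\ $x$. No norm of $\pl_tu$ enters the estimate.

\section{Preliminaries}\label{S:2}
This section contains the energy estimate and its consequences: two De Giorgi type lemmas, two lemmas on the propagation of positivity, and the passage from an $L^1$ bound to measure information at all times. In the lemmas, balls and cylinders are placed at the origin. We set $r_j=2^{-j}$ and omit $dx\,dt$ when no confusion arises.

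\subsection{Energy estimates}
We begin with a version of the chain rule of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{L:chain}
Let $u\in L^\infty(E_T)\cap L^p_{\loc}(0,T;W^{1,p}_{\loc}(E))$ and $h$ satisfy \eqref{sel} and $\pl_t(u+h)=\dvg\mathbf F$, where $\mathbf F\in L^{p'}_{\loc}(E_T)$. Let $g$ be non-decreasing and Lipschitz with $g(k)=0$, and put $G(s)=\int_k^sg$. Then there is a measurable $\Sigma$ such that
\begin{equation}\label{entropy}
G(u)\le\Sigma\le G(u)+\nu|g(u)|,\qquad\iint_{E_T}\big[-\Sigma\,\pl_t\varphi+\mathbf F\cdot D(g(u)\varphi)\big]\le0
\end{equation}
for all non-negative $\varphi\in C^\infty_o(E_T)$.
\end{lemma}
\begin{proof}
Let $\phi(x,\cdot)$ be the inverse of the graph $\beta(x,\cdot)$. It is measurable in $x$, non-decreasing and $1$-Lipschitz. With $w=u+h$ and $w_k=k+H(x,k)$ we have $\phi(x,w)=u$ and $\phi(x,w_k)=k$. Define $\Sigma=\int_{w_k}^wg(\phi(x,s))\,ds$. Then
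\[
\Sigma-G(u)=\int_{w_k}^wg(\phi(x,s))\big(1-\pl_s\phi(x,s)\big)\,ds
\]
lies between $0$ and $|g(u)|\,|h-H(x,k)|\le\nu|g(u)|$. Since $\Sigma$ is a convex function of $w$,
\[
\Sigma(x,t)-\Sigma(x,t-\tau)\le g(u(x,t))\big(w(x,t)-w(x,t-\tau)\big).
\]
Testing the equation with $\frac1\tau\int_t^{t+\tau}g(u)\varphi\,ds$, for small $\tau>0$, therefore gives
\[
\iint_{E_T}\frac{\Sigma(x,t)-\Sigma(x,t-\tau)}\tau\,\varphi+\Big(\frac1\tau\int_{t-\tau}^t\mathbf F\,ds\Big)\cdot D(g(u)\varphi)\le0.
\]
Move the difference quotient onto $\varphi$ and let $\tau\to0$.
\end{proof}

Let $\ell\ge2$, and let $Q=B\times I$ be the product of a ball and an interval. We say that $v\in\V(Q)$ if $v\in L^p(I;W^{1,p}(B))$, $0\le v\le1$, and the following holds. Take any $k\in(0,2]$ and $\psi\in C^1[0,k]$ with $\psi'<0$ and $\psi(k)=0$. Extend $\psi$ by zero to $s>k$, and put $\Psi(s)=\int_s^\infty\psi$. Then
\begin{equation}\label{E}
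\begin{aligned}
\int_{B\times\{t_2\}}&\Psi(v)\z^p+\frac{C_o}4\int_{t_1}^{t_2}\!\!\int_{B\cap[v<k]}|\psi'(v)||Dv|^p\z^p\\
&\le\ell\int_{B\times\{t_1\}}\psi(v)\z^p+\gm\int_{t_1}^{t_2}\!\!\int_{B\cap[v<k]}\psi(v)^p|\psi'(v)|^{1-p}|D\z|^p
\end{aligned}
\end{equation}
for all bounded, non-negative $\z\in W_o^{1,p}(B)$ and all $t_1<t_2$ in $I$ outside a null set \emph{that does not depend on $\z$}. This class is invariant under translations and under $(x,t)\mapsto(rx,r^pt)$.

\begin{proposition}\label{P:energy}
Suppose that $u\in L^\infty(E_T)\cap L^p_{\loc}(0,T;W^{1,p}_{\loc}(E))$ satisfies the conclusion of Lemma~\ref{L:chain} for every $g$, with $\mathbf F=\mathbf A(x,t,u,Du)$. For $\rho,\om>0$ and $\mu\in\R$ put
\begin{equation}\label{scale}
v(x,t)=\pm\frac{u(x_o+\rho x,\,t_o+\om^{2-p}\rho^pt)-\mu}\om.
\end{equation}
If $0\le v\le1$ in a cylinder $Q$ whose image is compactly contained in $E_T$, then $v\in\V(Q)$ for every $\ell\ge2+\nu/\om$.
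\end{proposition}
\begin{proof}
By a change of variables, $v$ satisfies \eqref{entropy} with $\nu/\om$ in place of $\nu$ and with the flux $\mathbf F=\pm(\rho/\om)^{p-1}\mathbf A$. This flux obeys $\mathbf F\cdot Dv\ge C_o|Dv|^p$ and $|\mathbf F|\le C_1|Dv|^{p-1}$. Take $g=-\psi$, extended by a constant to $s<0$. Then $\Psi(v)\le\Sigma\le\ell\psi(v)$, because $\Psi\le2\psi$.

By mollification, $\varphi$ may be the product of $\z^p$ and a Lipschitz function of time. If $t_1,t_2$ are Lebesgue points of $t\mapsto\Sigma(\cdot,t)\in L^1(B)$, we obtain
\[
\int_B\Sigma\z^p\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_{B\cap[v<k]}\Big[C_o|\psi'(v)||Dv|^p\z^p-pC_1\psi(v)|Dv|^{p-1}\z^{p-1}|D\z|\Big]\le0.
\]
Young's inequality gives \eqref{E}, even with $C_o/2$ in place of $C_o/4$.
\end{proof}

\subsection{Two Poincar\'e inequalities}
Throughout, $\z_o(x)=\min\{1,(2-|x|)_+\}$. Part (i) below is the improved Poincar\'e inequality of \cite{BS} for a ball.

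\begin{lemma}\label{L:poinc}
{\rm(i)} If $F\in W^{1,p}(B_2)$ has mean value $m$, then $\int_{B_2}|F-m|^p\le\gm\int_{B_2}|DF|^p\z_o^p$. If $F$ vanishes on half of $B_1$, the same holds with $0$ in place of $m$.

{\rm(ii)} If $F\in W^{1,p}(B_r)$ and $|[F\ne0]|\le\eta|B_r|$ with $\eta\le\frac12$, then $\int_{B_r}|F|^p\le\gm\eta^{p/N}r^p\int_{B_r}|DF|^p$.
\end{lemma}
\begin{proof}
(i) Let $\rho^2=\frac{4N+4}{N+2}<4$, and let $c$ be the mean of $F$ on $B_\rho$. Integrating $\dvg\big(x(4-|x|^2)|F-c|^p\big)$ over $B_2$ gives
\[
4\int_{B_2\setminus B_\rho}|F-c|^p\le4N\int_{B_\rho}|F-c|^p+8p\int_{B_2}|F-c|^{p-1}|DF|\z_o.
\]
Use Young's inequality and the usual Poincar\'e inequality in $B_\rho$, then replace $c$ by $m$. If $F$ vanishes on half of $B_1$, then $\frac12|B_1||m|^p\le\int_{B_2}|F-m|^p$.

(ii) The function $|F|^p$ vanishes on half of $B_r$. H\"older's inequality and the Sobolev--Poincar\'e inequality in $W^{1,1}$ give $\int|F|^p\le\gm\eta^{1/N}r\int|F|^{p-1}|DF|$. Apply H\"older's inequality again.
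\end{proof}

\subsection{De Giorgi type lemmas}
The first lemma is of a known kind; compare \cite{DB82} and \cite[\S2.3]{GL}.

\begin{lemma}\label{L:DG}
There is $c_o\in(0,1)$, depending only on the data, such that for $k\in(0,1]$:

{\rm(a)} If $v\in\V(Q_1)$ and $|[v<k]\cap Q_1|\le c_o(k/\ell)^{N+p}$, then $v\ge k/2$ a.e.\ in $Q_{1/2}$.

{\rm(b)} Let $S\ge1$, $v\in\V(B_1\times(-S,0))$ and $v\ge k$ a.e.\ in $B_1\times(-S,1-S)$. If $|[v<k]\cap(B_1\times(-S,0))|\le c_o$, then $v\ge k/2$ a.e.\ in $B_{1/2}\times(-S,0)$.
\end{lemma}
\begin{proof}
Put $\rho_n=\frac12(1+2^{-n})$ and $k_n=k\rho_n$. In case (a) let $I_n=(-\rho_n,0)$ and $\Lambda=\ell k^{1-p}$. In case (b) let $I_n=(-S,0)$ and $\Lambda=1$. Set $Y_n=|[v<k_n]\cap(B_{\rho_n}\times I_n)|$ and $F_n=(k_n-v)_+\z_n$, where $\z_n$ is a standard cutoff between $B_{\rho_{n+1}}$ and $B_{\rho_n}$.

Use \eqref{E} with $\psi(s)=(k_n-s)_+$. In case (a), average over $t_1\in I_n\setminus I_{n+1}$. In case (b), let $t_1\downarrow-S$; the term at $t_1$ vanishes. Since $F_n^p\le k^{p-2}(k_n-v)_+^2\z_n^p$, in both cases
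\[
k^{2-p}\operatorname*{ess\,sup}_{I_{n+1}}\int F_n^p\,dx+\int_{I_{n+1}}\!\int|DF_n|^p\le\gm2^{np}\Lambda k^pY_n.
\]
We have $F_n\ge2^{-n-2}k$ on the set defining $Y_{n+1}$. The embedding \cite[Ch.~I, Prop.~3.1]{DB}, namely $\iint|F|^{p(N+p)/N}\le\gm\big(\operatorname{ess\,sup}\int|F|^p\big)^{p/N}\iint|DF|^p$, then yields
\[
Y_{n+1}\le\gm^{n+1}\Lambda^{1+\frac pN}k^{(p-2)\frac pN}Y_n^{1+\frac pN}.
\]
By \cite[Ch.~I, Lemma~4.1]{DB}, $Y_n\to0$ if $Y_0\le c_o\Lambda^{-(N+p)/p}k^{2-p}$. Our hypotheses imply this, since $k\le1\le\ell$ and $p\ge2$.
\end{proof}

The measure condition in (a) deteriorates with $k$ and $\ell$. The next lemma needs only a fixed fraction $\eta$, provided that it is available at all times and on many scales.

\begin{lemma}\label{L:decay}
There is $\eta\in(0,\frac12 8^{-N}]$, depending only on the data, with the following property. For $\kappa\in(0,1]$ there is an integer $J\ge1$, determined by the data, $\ell$ and $\kappa$, with $2^J\le(\ell/\kappa)^\gm$, such that if $v\in\V(Q_1)$ and
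\[
|[v(\cdot,t)<\kappa]\cap B_{r_j}|\le\eta|B_{r_j}|\quad\text{for a.e. }t\in(-1,0)\text{ and }j=1,\dots,J,
\]
then $v\ge\kappa/4$ a.e.\ in $Q_{r_J/2}$.
\end{lemma}
\begin{proof}
Let $F=(\kappa-v)_+$. We use the long cylinders $Z_j=B_{r_j}\times(-r_j,0)$ and put $Y_j=\iint_{Z_j}F^p$. Averaging \eqref{E} over $t_1\in(-r_j,-r_{j+1})$ gives
\[
r_j^p\iint_{Z_{j+1}}|DF|^p\le\gm\iint_{Z_j}\big(F^p+\ell r_j^{p-1}F\big)\le\gm\iint_{Z_j}\big(F^p+\ell^2r_j^p\big).
\]
By Lemma~\ref{L:poinc}(ii) on each time level, for $0\le j<J$,
\[
Y_{j+1}\le\gm_1\eta^{p/N}\big(Y_j+\ell^2|B_1|r_j^{N+p+1}\big).
\]
Fix $\eta$ so that $\gm_1\eta^{p/N}\le2^{-(N+p+2)}$. As $Y_0\le|B_1|$, induction gives $Y_j\le\ell^2|B_1|r_j^{N+p+1}$. Since $Q_{r_J}\subset Z_J$,
\[
r_J^{-N-p}\,|[v<\kappa/2]\cap Q_{r_J}|\le(2/\kappa)^p\ell^2|B_1|\,r_J.
\]
Let $J\ge1$ be the least integer for which the right side is at most $c_o(\kappa/(2\ell))^{N+p}$, and apply Lemma~\ref{L:DG}(a) after rescaling.
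\end{proof}

From now on $\eta$ is this number.

\subsection{Propagation of positivity}
For $S\ge1$ define
\[
e_p(S)=e^{-S}\quad\text{if }p=2,\qquad e_p(S)=S^{-\frac1{p-2}}\quad\text{if }p>2.
\]
The following is a variant of the logarithmic estimate of \cite{DB82}. The point is that the cutoff may be rough and that $\ell$ does not appear.

\begin{lemma}\label{L:log}
Let $v\in\V(B_2\times I)$, $k\in(0,1]$, $S\ge1$ and $\delta=\frac18k\,e_p(S)$. For all $t_1<t_2$ outside a null set, and every bounded $0\le\z\in W^{1,p}_o(B_2)$ vanishing a.e.\ on $[v(\cdot,t_1)<k]$,
\[
\int_{[v(\cdot,t_2)<\delta]}\z^p\,dx\le\gm\,\frac{t_2-t_1}S\int_{B_2}|D\z|^p\,dx.
\]
\end{lemma}
\begin{proof}
Use \eqref{E} with $\psi(s)=\big((s+\delta)^{1-p}-(k+\delta)^{1-p}\big)_+$. The term at $t_1$ vanishes, and $\psi^p|\psi'|^{1-p}\le1$. If $s+\delta\le k/2$, then $\psi(s)\ge\frac12(s+\delta)^{1-p}$. Hence on $[v<\delta]$,
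\[
\Psi(v)\ge\Psi(\delta)\ge\frac12\int_{2\delta}^{k/2}s^{1-p}\,ds\ge\frac S4.
\]
For $p=2$ the last step is a direct computation. For $p>2$ it suffices to integrate over $(2\delta,4\delta)$.
\end{proof}

A pointwise lower bound therefore survives for a long time. For $p=2$ it may decay exponentially, but it decays only polynomially while measure information is available.

\begin{lemma}\label{L:persist}
Let $S\ge1$, $k\in(0,1]$, $v\in\V(B_2\times(-S,0))$ and $v\ge k$ a.e.\ in $B_2\times(-S,1-S)$.

{\rm(i)} Then $v\ge\frac1{16}k\,e_p(\gm S^2)$ a.e.\ in $Q_{1/2}$.

{\rm(ii)} If also $|[v(\cdot,t)<k]\cap B_1|\le\frac12|B_1|$ for a.e.\ $t\in(-S,0)$, then $v\ge k(2S)^{-\gm}$ a.e.\ in $Q_{1/2}$.
\end{lemma}
\begin{proof}
Take $t_1\in(-S,1-S)$. Let $\delta=\frac18k\,e_p(S')$. Lemma~\ref{L:log} with $\z=\z_o$ shows that $[v<\delta]$ has measure at most $\gm S^2/S'$ in $B_1\times(-S,0)$. Choosing $S'=\gm S^2$ makes this at most $c_o$, and (i) follows from Lemma~\ref{L:DG}(b).

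For $p>2$, (i) implies (ii). For $p=2$, let $q\in(0,1]$ and $\delta\le k/8$, and put
\[
\psi(s)=\big((s+\delta)^{-1-q}-(k+\delta)^{-1-q}\big)_+,\qquad F=\big((v+\delta)^{-q/2}-(k+\delta)^{-q/2}\big)_+.
\]
On $[v<k]$ we have $|\psi'(v)||Dv|^2\ge4q^{-2}|DF|^2$ and $\psi^2/|\psi'|\le(v+\delta)^{-q}\le2F^2+2k^{-q}$. Thus \eqref{E} gives
\[
\int_{B_1\times\{t_2\}}\Psi(v)+\frac{C_o}{q^2}\int_{t_1}^{t_2}\!\!\int_{B_2}|DF|^2\z_o^2\le\gm\int_{t_1}^{t_2}\!\!\int_{B_2}F^2+\gm Sk^{-q}.
\]
At a.e.\ time, $F$ vanishes on half of $B_1$. By Lemma~\ref{L:poinc}(i), the term with $F^2$ is absorbed once $q$ is fixed small in terms of the data. Moreover $\Psi(\delta)\ge\int_\delta^{2\delta}\frac12(3\delta)^{-1-q}\,ds\ge\delta^{-q}/18$. So $[v<\delta]$ has measure at most $\gm S^2(\delta/k)^q$ in $B_1\times(-S,0)$. Take $\delta=k(2S)^{-\gm}$ with $\gm$ large, and apply Lemma~\ref{L:DG}(b).
\end{proof}

\subsection{From an $L^1$ bound to measure information}
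To trace constants, put
\[
\mathcal E_\gm(\ell)=\ell^{-\gm}\quad\text{if }p>2,\qquad\mathcal E_\gm(\ell)=\exp(-\ell^\gm)\quad\text{if }p=2.
\]
We call a number \emph{controlled} if it is at least $\mathcal E_\gm(\ell)$ for some $\gm$ depending only on the data. Since $\ell\ge2$, positive constants depending on the data are controlled. So are $\ell^{-\gm}$, $e_p(\ell^\gm)$, and products and fixed positive powers of controlled numbers. Set
\[
\alpha=\tfrac12c_o(2\ell)^{-(N+p)}.
\]

\begin{lemma}\label{L:mass}
There are a positive integer $L\le\ell^\gm$ and a controlled $\kappa\in(0,\frac14]$, both determined by the data and $\ell$, such that if $v\in\V(B_2\times(0,2L))$ and $\int_0^L\!\int_{B_1}v\ge\alpha L$, then
\[
|[v(\cdot,t)<\kappa]\cap B_1|\le\eta|B_1|\quad\text{for a.e. }t\in(L,2L).
\]
\end{lemma}
\begin{proof}
Let $q\in(0,\frac12]$ be fixed below in terms of the data, and define
\[
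\gm_o=\max\{1,3\cdot4^p|B_2|\},\qquad\delta=\tfrac12(\alpha/\gm_o)^{1/q},\qquad L=\big\lceil\ell\delta^{1-p}/\alpha\big\rceil.
\]

\emph{Step 1: choice of an instant.} As in Moser's method, we test with a power of $v$. Put $W=(v+\delta)^{q/p}$ and
\[
M(t)=\int_{B_2}W^p\,dx,\qquad\mathcal D(t)=\int_{B_2}|DW|^p\z_o^p\,dx.
\]
Since $W^p\ge v$, we have $\int_0^LM\ge\alpha L\ge\ell\delta^{1-p}$. Use \eqref{E} on $(0,L)$ with $k=2$, $\z=\z_o$ and $\psi(s)=(s+\delta)^{q+1-p}-(2+\delta)^{q+1-p}$. Here
\[
\psi\le\delta^{1-p},\qquad|\psi'|\ge\tfrac12(s+\delta)^{q-p},\qquad\psi^p|\psi'|^{1-p}\le2^{p-1}(s+\delta)^q.
\]
It follows that, with $\gm_2$ independent of $q$,
\[
\int_0^L\mathcal D\le\gm q^p\Big(\ell\delta^{1-p}+\int_0^LM\Big)\le\gm_2q^p\int_0^LM.
\]
Hence $\int_0^L\big(\frac{\mathcal D}{3\gm_2q^p}+\frac\alpha3\big)\le\frac23\int_0^LM$. Therefore the times $t_1\in(0,L)$ with
\begin{equation}\label{good}
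\mathcal D(t_1)\le3\gm_2q^pM(t_1)\quad\text{and}\quad M(t_1)\ge\alpha/3
\end{equation}
form a set of positive measure.

\emph{Step 2: construction of the cutoff.} Take such a $t_1$, write $W=W(\cdot,t_1)$, and let $m$ be its mean on $B_2$. Lemma~\ref{L:poinc}(i) and \eqref{good} give $\|W-m\|_p\le\gm q\|W\|_p$. For $q$ small this implies $M(t_1)\le2^pm^p|B_2|$, whence
\[
(m/2)^p\ge\alpha/\gm_o\qquad\text{and}\qquad\int_{B_2}|W-m|^p+\mathcal D(t_1)\le\gm q^pm^p.
\]
Define
\[
\z=\z_o\min\big\{1,(4W/m-2)_+\big\}\in W_o^{1,p}(B_2).
\]
Then $\int|D\z|^p\le\gm$. Where $\z>0$ we have $W>m/2$, so $v+\delta>(\alpha/\gm_o)^{1/q}=2\delta$. Thus $\z$ vanishes on $[v(\cdot,t_1)<\delta]$. In $B_1$ we have $\z=1$ wherever $W\ge\frac34m$, so
\[
|[\z<1]\cap B_1|\le\gm q^p\le\tfrac12\eta|B_1|
\]
if $q$ is small enough. This fixes $q$, and then $\delta\ge\ell^{-\gm}$ and $L\le\ell^\gm$.

\emph{Step 3: propagation.} Apply Lemma~\ref{L:log} with $k=\delta$ and $S=\gm L/\eta$. These parameters do not depend on $t_1$, so $t_1$ can be taken outside the exceptional set. The number $\kappa=\frac18\delta\,e_p(S)$ is controlled. If the constant in $S$ is large enough, then for a.e.\ $t\in(L,2L)$,
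\[
|[v(\cdot,t)<\kappa]\cap[\z=1]\cap B_1|\le\gm L/S\le\tfrac12\eta|B_1|.
\]
Adding the last two measure estimates proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:3}
By Lemma~\ref{L:chain}, weak solutions satisfy the hypothesis of Proposition~\ref{P:energy}. The theorem will follow by iterating the next statement.

\begin{proposition}\label{P:osc}
Let $u$ be as in Proposition~\ref{P:energy}, $Q_R\Subset E_T$, $\om>0$ and $\ell\ge2+\om+(1+\nu)/\om$. There is $\gm\ge1$, depending only on the data, such that with $\eps=\mathcal E_\gm(\ell)$,
\[
\osc_{Q_R}u\le\om\quad\Longrightarrow\quad\osc_{Q_{\eps R}}u\le(1-\eps)\om.
\]
\end{proposition}

\subsection{Setting up the alternatives}
Take $L$ and $\kappa$ from Lemma~\ref{L:mass}, and then $J$ from Lemma~\ref{L:decay}. Note that $r_J$ is controlled. Define $v$ by \eqref{scale} with the plus sign, $\mu=\operatorname{ess\,inf}_{Q_R}u$ and $\rho=R/(5L\ell)$.

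Since $\ell^{-1}\le\om\le\ell$, the image of $\mathcal Q=B_2\times(-5L,0)$ lies in $Q_R$. So both $v$ and $1-v$ belong to $\V(\mathcal Q)$. For the same reason, the image of $Q_r$ contains $Q_{r\rho/\ell}$. It is thus enough to prove:
\begin{equation}\label{goal}
\text{one of $v$ and $1-v$ is at least $\delta$ a.e.\ in $Q_r$, with $\delta$ and $r$ controlled.}
\end{equation}

Call $t\in[-4L,0]$ \emph{$j$-pure} if one of $v$ and $1-v$ has integral at most $\alpha r_j^{N+p}$ over $(0,t)+Q_{r_j}$. In that event the other one, call it $w$, satisfies $|[w<\frac12]|\le2\alpha r_j^{N+p}$ in this cylinder. By Lemma~\ref{L:DG}(a) and the choice of $\alpha$,
\begin{equation}\label{pure}
w\ge\tfrac14\quad\text{a.e. in }(0,t)+Q_{r_j/2}.
\end{equation}

Define $a_0=-4L$ and $a_{j+1}=a_j+Lr_j^p$, so that $a_j\le-2L$ for all $j$. We claim that \emph{if $[a_j,0]$ contains no $j$-pure time, then for both $w=v$ and $w=1-v$},
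\begin{equation}\label{mixed}
|[w(\cdot,t)<\kappa]\cap B_{r_j}|\le\eta|B_{r_j}|\quad\text{for a.e. }t\in(a_{j+1},0).
\end{equation}
Indeed, take any interval of length $2Lr_j^p$ inside $[a_j,0]$. Split its first half into $L$ intervals of length $r_j^p$. None of their right endpoints is $j$-pure, so the rescaled $w$ satisfies the hypothesis of Lemma~\ref{L:mass}. This gives \eqref{mixed} on the second half, and countably many such second halves cover $(a_{j+1},0)$.

\subsection{Reduction of oscillation without pure times}
Suppose that for every $j\in\{0,\dots,J\}$ the interval $[a_j,0]$ contains no $j$-pure time. Then \eqref{mixed} holds on $(-1,0)$ for all these $j$. Lemma~\ref{L:decay} gives $v\ge\kappa/4$ a.e.\ in $Q_{r_J/2}$, which is \eqref{goal}.

\subsection{Reduction of oscillation after a pure time}
Otherwise, let $i\le J$ be the least index such that $[a_i,0]$ contains an $i$-pure time $t_*$, and let $w$ be as in \eqref{pure}. Put $r=r_i/4$ and $S=1+|t_*|/r^p$. By \eqref{pure}, the function $\widetilde w(x,t)=w(rx,r^pt)$ satisfies $\widetilde w\ge\frac14$ a.e.\ in $B_2\times(-S,1-S)$.

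If $i=0$, then $S\le1+4^{p+1}L\le\ell^\gm$. Lemma~\ref{L:persist}(i) gives $w\ge\frac1{64}e_p(\gm S^2)$ a.e.\ in $Q_{1/8}$, and this bound is controlled.

If $i\ge1$, then \eqref{mixed} holds for $j=i-1$, by the minimality of $i$. Since $t_*\ge a_i$ and $r_{i-1}=8r$,
\[
|[w(\cdot,t)<\kappa]\cap B_r|\le8^N\eta|B_r|\le\tfrac12|B_r|\quad\text{for a.e. }t\in(t_*,0).
\]
For $t\in(t_*-r^p,t_*)$ the same holds by \eqref{pure}. Lemma~\ref{L:persist}(ii), with $k=\kappa$, gives $w\ge\kappa(2S)^{-\gm}$ a.e.\ in $Q_{r/2}$. Here $r\ge r_J/4$ and $S\le1+4Lr^{-p}$, so $r$ and $1/S$ are controlled.

This proves \eqref{goal} in all cases, and with it Proposition~\ref{P:osc}.

\subsection{Derivation of the modulus of continuity}\label{S:mod}
Let $\om_o=2\|u\|_{\infty,E_T}+1$ and $C_*=(2+\om_o)\om_o+1+\nu$. Fix $\ell\ge C_*/\om_o$. Proposition~\ref{P:osc} applies, with this $\ell$ and one $\eps\le1/\ell$, to every $\om\in[C_*/\ell,\om_o]$. By induction,
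\[
\osc_{Q_{\eps^nR}}u\le\max\big\{C_*/\ell,\,(1-\eps)^n\om_o\big\}\quad\text{for all }n\ge0.
\]
Take $n=\lceil\eps^{-1}\ln(1/\eps)\rceil\le\eps^{-2}$. Then $(1-\eps)^n\om_o\le\eps\om_o\le C_*/\ell$ and $\eps^n\ge\exp(-\eps^{-3})$. Consequently,
\[
\osc_{Q_r}u\le\frac{C_*}\ell\quad\text{whenever}\quad\ln\frac Rr\ge\mathcal E_\gm(\ell)^{-3}.
\]
This is trivially true for $0<\ell<C_*/\om_o$ as well. Choose $\ell=(\ln\frac Rr)^{1/(3\gm)}$ if $p>2$, and $\ell=(\frac13\ln\ln\frac Rr)^{1/\gm}$ if $p=2$. This gives the estimate of Theorem~\ref{T:main}.

Every point of $E_T$ is interior to arbitrarily small backward cylinders, and the estimate is locally uniform in the vertex. Hence $u$ has a continuous representative. \qed

\section{Hysteresis}
To prove Theorem~\ref{T:hyst} it suffices to verify \eqref{entropy}, since Section~\ref{S:3} used nothing else. Inequalities of this type for hysteresis operators go back to Hilpert; see \cite{Vis94}.

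Given $g$ and $k$, let $c(x,z)$ be the point of $[a,b]$ nearest to $k$, and put
\[
\Sigma_z=g(c)\big(y-\chi_{[b<k]}\big),\qquad\Sigma=G(u)+\int_0^\nu\Sigma_z\,dz.
\]
We check that $0\le\Sigma_z\le|g(u)|$, using (R1).
\begin{itemize}
\item If $a\le k\le b$, then $\Sigma_z=0$.
\item If $k<a$, then $\Sigma_z=g(a)y$, and $y>0$ forces $u\ge a$.
\item If $k>b$, then $\Sigma_z=|g(b)|(1-y)$, and $y<1$ forces $u\le b$.
\end{itemize}
This gives the bounds on $\Sigma$ in \eqref{entropy}.

Since $\pl_tu\in L^1_{\loc}$ and $u+h$ is bounded, $g(u)\varphi$ is admissible in \eqref{weak}. By (R2), $g(u)\ge g(c)$ on the positive part of $\pl_ty$, and $g(u)\le g(c)$ on its negative part. So for a.e.\ $(x,z)$,
\[
-\int y\,\pl_t(g(u)\varphi)\,dt=\int g(u)\varphi\,d(\pl_ty)\ge g(c)\int\varphi\,d(\pl_ty)=-\int\Sigma_z\,\pl_t\varphi\,dt.
\]
Integrate in $(x,z)$ and add the identity $-\iint u\,\pl_t(g(u)\varphi)=-\iint G(u)\pl_t\varphi$. Together with \eqref{weak}, this yields \eqref{entropy}. \qed

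\section{Two-phase flow}
We now prove Theorem~\ref{T:flow}. Here $p=2$, and constants may depend on the bounds assumed in \eqref{flow}. Put $u=\mathcal A(\theta)$ and $c=\inf\Phi/\operatorname{Lip}\mathcal A$. Define $H(x,s)=c^{-1}\Phi(x)\mathcal A^{-1}(s)-s$ on $[0,\mathcal A(1)]$, and extend it by constants in $s$. Then \eqref{H} holds, and Lemma~\ref{L:chain} applies with $\mathbf F=c^{-1}(\mathbf KDu+\mathbf b-f(\theta)V)$.

\subsection{The velocity}
Fix a compact subset of $E_T$. For a.e.\ $t$ we have $\dvg(\mathbf MDP)=\dvg\mathbf e$. By the De Giorgi--Nash theorem \cite[Theorem~8.24]{GT}, there are $C>0$ and $\vartheta\in(0,1)$ such that $P(\cdot,t)$ has oscillation at most $C\rho^\vartheta$ on small balls $B_{2\rho}(x_o)$, uniformly on the compact set. Test this equation with $(P-P(x_o,t))\phi^2$, where $\phi\in W^{1,2}_o(B_{2\rho}(x_o))$ is bounded. With Poincar\'e's inequality we get
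\[
\int|V|^2\phi^2\,dx\le C\rho^{2\vartheta}\int|D\phi|^2\,dx.
\]
Under \eqref{scale}, the fields $\mathbf b$ and $V$ are multiplied by $\pm\rho/\om$. In the new variables, with $\lambda=C\rho^\vartheta/\om$,
\begin{equation}\label{small}
|\mathbf b|\le\lambda,\qquad\|V\phi\|_2\le\lambda\|D\phi\|_2\quad\text{for bounded }\phi\in W_o^{1,2}(B_2)\text{ and a.e. }t.
\end{equation}
These bounds persist under $(x,t)\mapsto(rx,r^2t)$ with $r\le1$. We assume $\lambda\le1$.

\subsection{The energy estimate}
Let $\Lambda_\psi=\max_{[0,k]}|\psi'|$, so that $\psi\le2\Lambda_\psi$. Regard $f$ as a function of $v$, and put $\mathcal F(s)=\int_k^sf\psi'$, so that $|\mathcal F|\le\gm\psi$. Since $\dvg V=0$, at a.e.\ time
\[
\Big|\int fV\cdot D(\psi(v)\z^2)\Big|=\Big|\int(f\psi-\mathcal F)V\cdot D\z^2\Big|\le\gm\lambda\|D(\psi(v)\z)\|_2\,\|D\z\|_{2,[v<k]},
\]
where we used \eqref{small} with $\phi=\psi(v)\z$. The term with $\mathbf b$ is at most $\gm\lambda\int|D(\psi(v)\z^2)|$. By Young's inequality, the two terms together are bounded by
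\[
\frac{C_o}4\int_{[v<k]}|\psi'(v)||Dv|^2\z^2+\gm\lambda\Lambda_\psi\int_{[v<k]}(\z^2+|D\z|^2).
\]
The proof of Proposition~\ref{P:energy} left room for the first of these. Hence $v$ and $1-v$ satisfy \eqref{E} with the additional term
\begin{equation}\label{extra}
\gm\lambda\Lambda_\psi\int_{t_1}^{t_2}\!\!\int_{B\cap[v<k]}(\z^2+|D\z|^2)
\end{equation}
on the right.

\subsection{Conclusion}
Inequality \eqref{E} was used five times. Each time, \eqref{extra} is dominated by a term that is already present, provided that $\lambda$ is small. In the notation of the respective proofs:
\begin{itemize}
\item In Lemma~\ref{L:DG}, it is at most $\gm4^nk^2Y_n$ if $\lambda\le k^2$.
\item In Lemma~\ref{L:decay}, it adds $\gm\eta^{2/N}\lambda r_j^{N+1}\le\gm\eta^{2/N}r_j^{N+3}$ to the recursion if $\lambda\le r_J^2$.
\item In Lemma~\ref{L:log}, $\Lambda_\psi=\delta^{-2}$. By Poincar\'e's inequality it is at most $\gm(t_2-t_1)\int|D\z|^2$ if $\lambda\le\delta^2$.
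\item In Lemma~\ref{L:persist}(ii), $\Lambda_\psi\le2\delta^{-3}$, and it is at most $\gm S$ if $\lambda\le\delta^3$.
\item In Step~1 of Lemma~\ref{L:mass}, $\Lambda_\psi\le\delta^{q-2}$, and it is at most $\gm\int_0^LM$ if $\lambda\le\delta^2$.
\end{itemize}
All levels and radii that occur in Section~\ref{S:3} are controlled. So Proposition~\ref{P:osc} remains true, with another $\gm$, whenever $\lambda\le\mathcal E_\gm(\ell)$. As $\om\ge1/\ell$, this holds for all $R$ below some $R(\ell)>0$.

The iteration of Section~\ref{S:mod} then shows that the oscillation of $u$ is at most $C_*/\ell$ on all sufficiently small cylinders, locally uniformly. Since $\ell$ is arbitrary, $u$ is continuous, and so is $\theta=\mathcal A^{-1}(u)$. \qed

\section{Unbounded latent heat}
We prove Proposition~\ref{P:ex}, with a time interval containing $t=0$. Constants $c$ and $C$ depend only on $N$, $s$ and the function $m$ chosen next.

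Let $m\colon\R\to[0,\infty)$ be non-decreasing, zero on $(-\infty,0]$, smooth on $(0,\infty)$ and constant on $[1,\infty)$, with
\[
m(\tau)=c\big(\tau|\ln\tau|^{-s}\big)^{\frac{N-2}2}\quad\text{for }0<\tau<\tfrac14.
\]
Let $\Gamma$ be the heat kernel. Since $s(N-2)>2$ and $N\ge3$, we can multiply $m$ by a constant so that $\int_0^\infty\Gamma(0,\tau)m(2\tau)\,d\tau\le\frac12$. Define
\[
U(x,t)=\int_0^\infty\Gamma(x,\tau)\,m(\tau-t)\,d\tau,\qquad u=(1-U)_+.
\]
For $x\ne0$, $U$ is caloric and radial, with radial derivative $U_r<0$. For $t\ge0$ we have $U\le\frac12$. For $t<0$, we use $\int_0^\infty\Gamma(x,\tau)\,d\tau=c_N|x|^{2-N}$ and split the integral at $\tau=|t|$ to get
\begin{equation}\label{U}
c_N|x|^{2-N}m(|t|)\le U(x,t)\le c_N|x|^{2-N}m(2|t|)+\tfrac12.
\end{equation}
Thus for small $t<0$ the set $[u(\cdot,t)=0]$ is a ball of radius $a(t)$, where $a^{N-2}$ is comparable to $m(|t|)$. In other words, $a^2$ is comparable to $|t|\,|\ln|t||^{-s}$, and in particular $a^2\le|t|$. Since $u\ge\frac12$ for $t\ge0$, no representative of $u$ is continuous at $(0,0)$.

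From $|D\Gamma(x,\tau)|\le C|x|^{-1}\Gamma(x/2,\tau)$ and \eqref{U} we obtain $|DU|\le C/|x|$ on $[U\le1]$. Hence $Du\in L^2_{\loc}$. Next, $m'(\tau)\ge c\,m(\tau)/\tau$ on $(0,\frac14)$. So on $|x|=a(t)$,
\[
-U_t\ge\int_0^{a^2}\Gamma(x,\tau)\,m'(\tau+|t|)\,d\tau\ge c\,a^{2-N}\frac{m(|t|)}{|t|}\ge\frac c{|t|}.
\]
Therefore $a$ is smooth and $a'=-U_t/U_r<0$.

Fix a small $t_1<0$. For $0<|x|<a(t_1)$, define $\nu(x)=U_r^2/|U_t|$, evaluated at the unique time $t$ with $a(t)=|x|$. Then
\[
0<\nu(x)\le C|t|/a^2\le C|\ln|t||^s\le C|\ln|x||^s.
\]
By construction $\nu|a'|=|U_r|$ on $|x|=a(t)$, which is the Stefan condition. Hence
\[
\pl_t\big(u+\nu(x)\chi_{[u>0]}\big)=\Delta u
\]
in the sense of distributions in $(B_{a(t_1)}\setminus\{0\})\times(t_1,1)$. Finally, multiply a test function by a spatial cutoff that removes $B_\eps$. The resulting error in the gradient term is $O(\eps^{N-2})$, because $|Du|\le C/|x|$, and $\nu$ is integrable. So the equation holds across $x=0$ as well. \qed

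\end{document}
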